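\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist{topsep=5pt,itemsep=3pt,parsep=0pt,leftmargin=*}
\title{Packing Tails of Reciprocal Rectangles\\into the Narrowest Containers of Equal Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let \(R_n\) be the rectangle with sides \(1/n\) and \(1/(n+1)\). The Meir--Moser conjecture is the case \(N=1\) of the assertion that the rectangles \(R_n\), \(n\ge N\), perfectly pack the strip \(1\times(1/N)\). We prove this assertion for all sufficiently large \(N\). More precisely, for large \(N\) the tail perfectly packs a rectangle of area \(1/N\) if and only if \(R_N\) fits into that rectangle. The corresponding statement holds for the squares of side \(1/n\).
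Both results follow from a theorem on finite families of boxes, whose condition on the narrow boxes is necessary up to a constant factor. We also deduce that, for every large \(k\), \(k\) copies of the whole family \(R_1,R_2,\dots\) perfectly pack \(k\) unit squares.
The proof pairs the largest pieces by a reflection argument from one-dimensional bin packing. This leaves only very thin slits and a small reserve, which a deterministic procedure then fills.
The conjecture itself, that is, the case \(N=1\) or \(k=1\), is not settled here.
\end{abstract}

\section*{Introduction}

Meir and Moser \cite{MM} asked whether the rectangles \(R_n\), \(n\ge1\), fit into the unit square. They also asked whether the squares \(S_n\) of side \(1/n\), \(n\ge2\), fit into a rectangle of area \(\pi^2/6-1\). In both problems no area may be wasted, and both are open. Paulhus \cite{Pau} and Zhu and Jo\'os \cite{ZJ} packed long initial segments by computer, the latter reaching \(1.35\cdot10^{11}\) rectangles. For squares of side \(n^{-t}\), work of Chalcraft \cite{Cha}, W\"astlund \cite{Was}, and Januszewski and Zielonka \cite{JZ} covers \(1/2<t\le2/3\). Tao \cite{Tao} packed all late tails into a square when \(1/2<t<1\); see \cite{Son,McC} for extensions. At \(t=1\), Kislovskiy, Lerner and Senkevich \cite{KLS} obtained conditional results. Jiang \cite{Jia} then proved that the tail \(\{R_n:n\ge N\}\) perfectly packs a square when \(N\ge10^{1000}\).

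That square is about \(\sqrt N\) times wider than the largest piece, and its perimeter tends to zero. The construction depends on this room, since it keeps a large empty rectangle from which strips are cut when needed. The original problem offers no such room: \(R_1\) already spans the unit square. The tail problem with the same feature asks for a packing of the strip \(1\times(1/N)\). Its case \(N=1\) is the conjecture, and its case \(N=2\) implies the conjecture. Narrow strips have been used for approximate solutions, with the loss of a constant factor in area. Zhu and Jo\'os \cite{ZJ} place the tail in a strip of area about \((2\log2)/N\), and they quote the bound \(6/(5N)\) from B\'alint.

We remove this loss for large \(N\) and determine all rectangles that the tail packs perfectly. The only obstruction is that the first piece must fit. This contains the theorem of \cite{Jia}, apart from its numerical threshold, and our proof does not use that theorem.

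Several ideas come from earlier work. Keeping a reserve and accounting for the perimeter of the other gaps goes back to \cite{Pau,Cha,Was}. Leaving a gap of prescribed polynomially small thickness is the idea of \cite{KLS,Jia}. The array in Lemma~\ref{lem:array} is Tao's \cite{Tao}. The reflection in Lemma~\ref{lem:reflect} is the classical proof that a decreasing size distribution can be packed into bins without waste; see Kn\"odel \cite{Kno}, Loulou \cite{Lou}, and \cite{CL}. We give proofs of all of these in the forms needed.

\section{Main theorems, conventions, and parameters}\label{sec:main}

We treat two families together. Either \(P_n=R_n\) for all \(n\), or \(P_n=S_n\) for all \(n\). The \emph{height} \(h_n\) of the piece \(P_n\) is its shorter side, and its \emph{length} \(l_n\) is its longer side. Put
\[
 T_N=\sum_{n\ge N}|P_n|.
\]
Thus \(h_n=1/(n+1)\) and \(T_N=1/N\) for the rectangles, while \(h_n=1/n\) for the squares.

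A \emph{box} is a closed axis-parallel rectangle. Its \emph{width} \(w(B)\) is its shorter side and its \emph{length} \(\ell(B)\) is its longer side. The boxes in a family have disjoint interiors. A packing of a family places each piece inside one box, by a translation and possibly a right-angle rotation, with disjoint interiors. It is \emph{perfect} if the uncovered set has measure zero.

\begin{theorem}[Rectangular containers]\label{thm:rect}
There is an integer \(N_0\) such that, for every \(N\ge N_0\), the pieces \(P_n\), \(n\ge N\), perfectly pack a rectangle of area \(T_N\) if and only if its shorter side is at least \(h_N\). In particular, the rectangles \(R_n\), \(n\ge N\), perfectly pack the strip \(1\times(1/N)\).
\end{theorem}

For a family \(\mathcal B\) of boxes, let
\[
 D(x)=\sum_{B\in\mathcal B,\ w(B)<x}|B|.
\]
A box of width less than \(x\) holds only pieces of height less than \(x\). A perfect packing therefore requires \(D(x)\le x+O(x^2)\). The next theorem asks for this bound with a smaller constant, and asks for it only below the height of the first piece.

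\begin{theorem}[Families of boxes]\label{thm:boxes}
There are absolute constants \(c>0\) and \(N_0\) with the following property. Let \(N\ge N_0\), and let \(\mathcal B\) be a finite family of boxes of total area \(T_N\) such that
\begin{equation}\label{eq:hyp}
 \sum_{B\in\mathcal B}w(B)\le c,
 \qquad
 D(x)\le cx\quad(0<x\le h_N).
\end{equation}
Then the pieces \(P_n\), \(n\ge N\), perfectly pack \(\mathcal B\).
\end{theorem}

By the Cauchy--Schwarz inequality, the first condition holds whenever there are at most \(c^2/T_N\) boxes. Hence the tail packs every family of at most \(c^2N/2\) boxes that has the right area and in which each box can hold \(P_N\).

\begin{corollary}[The whole family with multiplicity]\label{cor:mult}
For every sufficiently large integer \(k\), the collection consisting of \(k\) copies of each \(R_n\), \(n\ge1\), perfectly packs \(k\) unit squares.
\end{corollary}

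For certain highly divisible \(k\), this already follows from \cite{Jia}, because \(n(n+1)\) copies of \(R_n\) tile a unit square. Theorem~\ref{thm:boxes} supplies the flexibility needed for all large \(k\).

\subsection{Proof overview: four steps and their purpose}

A row of pieces in a narrow box leaves a gap as long as the row. If many such gaps have comparable widths, they trap area that the current pieces cannot use. We avoid this by laying rows in pairs whose heights almost exactly fill the box.

\begin{enumerate}[label=\textbf{Step \arabic*.}]
\item \textbf{Describe two local fillings.} Two facing rows leave thin slits and two small end boxes. An array of nearly equal pieces leaves boxes of small total length. Both are in Section~\ref{sec:local}.
\item \textbf{Continue from a lightly loaded state.} Suppose that the gaps of each order of width have small total length, and that the remaining area lies in a reserve. Section~\ref{sec:cont} completes the packing. The slits made at two consecutive scales are shared among three later scales, which keeps the load small.
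\item \textbf{Solve a one-dimensional problem exactly.} The pieces of height near \(y\) have total length about \(dy/y\). Since \(1/y\) is decreasing, repeated reflection splits it into pairs with sums \(b,b/2,b/4,\dots\), for any prescribed \(b\). This is Section~\ref{sec:reflect}.
\item \textbf{Open the packing.} Section~\ref{sec:open} realizes this plan in the boxes that can hold \(P_N\). Almost all of their length is closed off up to thin slits, and what stays untouched becomes the reserve for Step 2.
\end{enumerate}

\subsection{Objects and elementary operations}

Both \(h_n\) and \(l_n\) decrease, and \(h_n\le l_n\le h_n+2h_n^2\). For \(0<y<y'\le1/2\),
\begin{equation}\label{eq:count}
 \#\{n:y<h_n\le y'\}=\frac1y-\frac1{y'}+O(1).
\end{equation}
The pieces of height at most \(y\) have total area \(y+O(y^2)\). Those of odd index, which we call \emph{odd pieces}, account for \(y/2+O(y^2)\) of it. We have \(h_N\le T_N\le h_N+O(h_N^2)\).

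Put \(\sigma_j=(2/3)^j\). A box has \emph{level} \(j\) if \(\sigma_j\le w(B)<\sigma_{j-1}\). Thus narrower boxes have higher levels. Degenerate boxes are always discarded.

A segment of length \(a\ge y\) splits into \(\lfloor a/y\rfloor\) equal parts with lengths in \([y,2y)\). We use this to cut boxes in either direction. To \emph{slice a box below \(y\)} means to cut it lengthwise into \(\lfloor w/y\rfloor+1\) equal strips. These have width less than \(y\), and their total length is at most \((1+w/y)\ell\).

\subsection{Fixed parameters and uniformity}

We fix \(\varepsilon=10^{-5}\). The other constants are chosen in the order
\[
 M_0,\quad j_*,\quad \delta,\quad \gamma,\quad c=\gamma^2,\quad N_0,
\]
as summarized in Section~\ref{sec:threshold}. Implied constants in Sections~\ref{sec:local} and~\ref{sec:cont} are absolute. In Section~\ref{sec:open}, constants in \(O_\delta(\cdot)\) depend only on \(\delta\), and \(o(1)\) refers to \(N\to\infty\) with \(\delta,\gamma\) fixed. All estimates are uniform in \(\mathcal B\).

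\section{The geometry of paired rows and arrays}\label{sec:local}

\textbf{Purpose of Step 1.} These lemmas describe the free space left by the two basic fillings. They assume that suitable pieces are available.

\begin{lemma}[Paired rows]\label{lem:pair}
Consider the box \([0,\ell]\times[0,w]\), where \(w=u+u'+g\) with \(u,u',g>0\). Suppose we are given \(p\) pieces, divided into two rows. Those of the first row have heights in \([u-\eta,u]\) and total length \(\ell-e\). Those of the second have heights in \([u'-\eta,u']\) and total length \(\ell-e'\). Assume \(e,e'\ge0\).

The pieces can be placed so that the rest of the box splits into two \emph{end boxes}, of sizes \(e\times u\) and \(e'\times u'\), and at most \(p+1\) \emph{slits}. Each slit is a box whose vertical side, its \emph{thickness}, lies in \([g,g+2\eta]\). The horizontal sides of the slits add up to \(\ell\).
\end{lemma}

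\begin{proof}
Lay the first row along the bottom from the left, and complete it with its end box. Do the same with the second row along the top. Cut the region between the two completed rows vertically at the right edge of every piece.
\end{proof}

\begin{lemma}[Array]\label{lem:array}
Let \(L\ge4\), and let \(Q\) be a box with sides in \([4s,Ls]\). Suppose at least \(L^2\) pieces have both sides in \([s(1-L^{-5}),s]\). Then some of them can be placed in \(Q\) so that they cover at least half of its area, and the rest of \(Q\) splits into boxes with sides at most \(3s\) and total length at most \(30Ls\).
\end{lemma}

\begin{proof}
Write \(Q=[0,W]\times[0,W']\), \(I=\lfloor W/s\rfloor\) and \(J=\lfloor W'/s\rfloor\). Label \(IJ\) of the pieces by pairs \((i,j)\), where \(1\le i\le I\) and \(1\le j\le J\), so that the index of the piece increases with both \(i\) and \(j\). Their lengths \(a_{ij}\) and heights \(b_{ij}\) then decrease in both variables. Place the lower left corner of piece \((i,j)\) at
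\[
 x_{ij}=W-\sum_{i'\ge i}a_{i'j},
 \qquad
 y_{ij}=\sum_{j'<j}b_{ij'}.
\]
All pieces lie in \(Q\), and they cover at least \((3/4)^2(1-L^{-5})^2|Q|\ge|Q|/2\).

The number \(x_{ij}\) is nondecreasing in \(j\), and \(y_{ij}\) is nonincreasing in \(i\). If \(i<i'\) and \(j\le j'\), the right edge of \((i,j)\) is at \(x_{i+1,j}\le x_{i'j'}\). If \(i\ge i'\) and \(j<j'\), its top edge is at \(y_{i,j+1}\le y_{i'j'}\). Every pair of pieces falls under one of these cases, so the interiors are disjoint.

Extend the pieces with \(i=1\) to the left side of \(Q\), and those with \(j=J\) to the top. The edges used in the two cases above do not move, so disjointness persists. At most \(2L\) rectangles are enlarged. Each has sides at most \(3s\) and consists of its piece and at most two boxes. These boxes have total length at most \(12Ls\).

Put \(\Gamma=sL^{-4}\). Each vertical edge inside \(Q\) is within \(\Gamma\) of its corresponding line \(x=W-ms\), and each horizontal edge inside \(Q\) is within \(\Gamma\) of its line \(y=ms\), where \(m\) is an integer. A point farther than \(\Gamma\) from all these vertical lines lies in the horizontal range of every rectangle of some column. That column covers the full height of \(Q\), so the point is covered. The same argument applies to the horizontal lines and the rows.

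Cut \(Q\) along the lines through all edges. There are at most \(9L^4\) cells, and each uncovered cell has both sides at most \(2\Gamma\). The uncovered cells have total length at most \(18s\).
\end{proof}

\section{Continuation from a lightly loaded state}\label{sec:cont}

\textbf{Purpose of Step 2.} We divide the free boxes into three classes. \emph{Reserve} boxes are wide compared with the current pieces. For \emph{listed} boxes we control the total length at each level. For \emph{loose} boxes we control only the total length over all levels. Define
\[
 \Phi=\sum_{B\text{ listed}}w(B)+\sum_{B\text{ loose}}\ell(B).
\]
The first sum pays in advance for the end boxes that listed boxes will produce.

\begin{proposition}[Continuation]\label{prop:cont}
There are absolute constants \(M_0\) and \(j_*\) such that the following holds for \(j_0\ge j_*\). Let \(\mathcal A\) be a set of pieces of height at most \(100\sigma_{j_0}\) that contains every odd piece of height at most \(\sigma_{j_0}\). Suppose that a finite family of boxes has the same total area as \(\mathcal A\), and is divided into the three classes so that:
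\begin{enumerate}[label=(\alph*)]
\item every reserve box has width at least \(M_0\sigma_{j_0}\);
\item all listed and loose boxes have level at least \(j_0\);
\item the listed boxes of each level have total length at most \(\varepsilon\);
\item \(\Phi\le\varepsilon/2\).
\end{enumerate}
Then \(\mathcal A\) perfectly packs the family.
\end{proposition}

\begin{proof}
We perform rounds \(j=j_0,j_0+1,\dots\). In round \(j\), write
\[
 \sigma=\sigma_j,\qquad M=M_0(3/2)^{(j-j_0)/10}.
\]
We take \(M_0\ge500\), and \(j_*\) so large that \(M\le\sigma^{-1/10}\) in every round. The product \(M\sigma\) decreases with \(j\).

Round \(j\) has two phases. The first fills all listed and loose boxes of level \(j\) with paired rows. The second places in the reserve all remaining pieces of height greater than \(\sigma_{j+1}\). Every new listed or loose box will have level greater than \(j\). We maintain the bounds
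\begin{equation}\label{eq:inv}
 \text{total length of the listed boxes of any one level}\le8\varepsilon,
 \qquad \Phi\le\varepsilon.
\end{equation}
In particular, the boxes to be filled in the first phase have total length at most \(9\varepsilon\).

\medskip\noindent\textbf{First phase: the construction.}
Cut a level-\(j\) box of length \(\ell\) and width \(w\) crosswise into \(\lceil\ell/(M\sigma)\rceil\) equal parts. Each part has length between \(w\) and \(M\sigma\). Treat the parts one at a time.

Put \(t=\lfloor j/2\rfloor\). Among the levels \(3t,3t+1,3t+2\), choose the level \(i\) that has so far received the least length of new listed boxes. Then \(i>j\). Set
\[
 g=\sigma_i,\qquad \eta=\tfrac1{10}\sigma^{3/2}.
\]
We have \(\frac49\sigma^{3/2}\le g\le2\sigma^{3/2}\), and hence \(g+2\eta<\sigma_{i-1}\).

Call \(u\in[0.4\sigma,0.9\sigma]\) \emph{stocked} if at least \(6M\) unplaced pieces have heights in \([u-\eta,u]\). We show below that there is a \(u\in[0.4w,0.5w]\) for which both \(u\) and \(u'=w-g-u\) are stocked. Form a row from each of the two height ranges, adding pieces until the next one does not fit. Each piece has length at least \(0.39\sigma\), so \(3M\) pieces suffice for each row. Apply Lemma~\ref{lem:pair}.

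Declare the two end boxes loose. Their widths are at most \(0.6w<\sigma\), so their levels exceed \(j\). The stopping rule gives \(e\le u+2\sigma^2\le u+g/2\), and likewise \(e'\le u'+g/2\). The two end boxes therefore have total length at most
\begin{equation}\label{eq:ends}
 u+u'+g=w.
\end{equation}
A slit whose horizontal side is at least its thickness has level \(i\), and we list it. Every other slit is declared loose. In both cases the slit adds exactly its thickness to \(\Phi\).

\medskip\noindent\textbf{First phase: the supply.}
The number of pieces used in all first phases up to and including round \(j\) is at most
\begin{equation}\label{eq:drawn}
 \sum_{j'\le j}\frac{2\cdot9\varepsilon}{0.39\,\sigma_{j'}}
 \le\frac{150\varepsilon}{\sigma}.
\end{equation}
Let \(u\in[0.4\sigma,0.9\sigma]\). By \eqref{eq:count}, at least \(\eta/(3\sigma^2)\) odd pieces have heights in \([u-\eta,u]\). They all belong to \(\mathcal A\), and no earlier second phase has used them. Since \(\eta/\sigma^2=\sigma^{-1/2}/10\) is much larger than \(M\), an unstocked \(u\) has lost at least \(\eta/(4\sigma^2)\) pieces to first phases.

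A given piece lies in the range of \(u\) for a set of \(u\) of measure at most \(\eta\). Integrating over \(u\) and using \eqref{eq:drawn}, we find that the unstocked values have measure at most \(600\varepsilon\sigma=0.006\sigma\). The interval \([0.4w,0.5w]\) has length at least \(0.1\sigma\), and both \(u\) and \(w-g-u\) remain in \([0.4\sigma,0.9\sigma]\) as \(u\) ranges over it. The required \(u\) exists.

\medskip\noindent\textbf{First phase: the two bounds.}
The levels \(3t,3t+1,3t+2\) receive new listed boxes only in rounds \(2t\) and \(2t+1\). Together they receive length at most \(18\varepsilon\), in portions of at most \(M\sigma\le\varepsilon\). Each portion goes to the level that has received least, so no level receives more than \(7\varepsilon\). With (c), this proves the first bound in \eqref{eq:inv}.

Removing a box of length \(\ell\) and width \(w\) lowers \(\Phi\) by at least \(w\). By \eqref{eq:ends}, the end boxes of its parts add at most \(w+w\ell/(M\sigma)\). It produces \(O(\ell/\sigma)\) slits, each of thickness \(O(\sigma^{3/2})\). The net increase is
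\[
 O(\ell/M+\ell\sigma^{1/2})=O(\ell/M).
\]
Thus the first phase increases \(\Phi\) by \(O(1/M)\).

\medskip\noindent\textbf{Second phase.}
Cut the reserve into boxes with sides in \([M\sigma,2M\sigma)\). The pieces to be placed have heights in \((2\sigma/3,100\sigma]\). Divide this interval into \(O(M^5)\) windows of length at most \(\sigma(3M)^{-5}/3\).

For a window with right endpoint \(y\), put \(s=y+2y^2\) and \(L=3M\). Since \(M^5\le\sigma^{-1/2}\), both sides of each piece in the window lie in \([s(1-L^{-5}),s]\). The reserve boxes have sides in \([4s,Ls]\). As long as the window contains at least \(L^2\) unplaced pieces, fill a reserve box by Lemma~\ref{lem:array}.

The pieces concerned have total area \(O(\sigma)\), so \(O(1/(M^2\sigma))\) boxes are filled in this way. They leave boxes of width \(O(\sigma)\) and total length \(O(1/M)\). Slice these below \(\sigma\) as they arise, and declare them loose. Their total length is still \(O(1/M)\).

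At most \(O(M^7)\) pieces remain in the windows. Put each in a corner of its own reserve box. Cut the rest of that box into two boxes, slice them below \(\sigma\), and declare them loose. This adds length \(O(M^2\sigma)\) per piece, and \(O(M^9\sigma)=O(1/M)\) in all.

Round \(j\) has now increased \(\Phi\) by \(O(1/M)\). The sum of \(1/M\) over all rounds is \(O(1/M_0)\). For a sufficiently large absolute \(M_0\), condition (d) gives the second bound in \eqref{eq:inv} after every operation.

\medskip\noindent\textbf{The reserve does not run out.}
Consider any moment of the second phase. The odd pieces of height at most \(2\sigma/3\) have total area \(\sigma/3+O(\sigma^2)\). By \eqref{eq:drawn}, those already placed have area at most \(150\varepsilon\sigma\). Hence the unplaced pieces have area at least \(\sigma/4\), and so do the free boxes.

By \eqref{eq:inv}, the listed and loose boxes have total area at most
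\[
 \sum_{i>j}8\varepsilon\sigma_{i-1}+\varepsilon\sigma=25\varepsilon\sigma<\sigma/4.
\]
A reserve box is therefore available whenever one is requested.

\medskip
Each round consists of finitely many operations, and no placed piece is moved. Every piece is placed in some round. The total areas agree, so the packing is perfect.
\end{proof}

\section{A one-dimensional plan by reflection}\label{sec:reflect}

\textbf{Purpose of Step 3.} Measure heights in units of \(h_N\). The pieces then supply length \(dy/y\) at each height \(y\in(0,1)\). We decompose this density into symmetric parts. A part symmetric about \(b_r/2\) can be used entirely in pairs of total height \(b_r\).

\begin{lemma}[Reflection]\label{lem:reflect}
Let \(1/2<b<2\), let \(\delta=2^{-K}\) with \(K\ge1\) an integer, and put \(b_r=2^{-r}b\). There are nonnegative functions \(\varphi_0,\dots,\varphi_{K-1}\) on \((0,\infty)\) such that \(\varphi_r\) vanishes outside \((0,b_r)\) and satisfies \(\varphi_r(y)=\varphi_r(b_r-y)\) there. Their sum \(F\) vanishes for \(y\ge1\), and
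\begin{equation}\label{eq:F}
 F(y)\le\min\Bigl\{\frac1y,\frac4\delta\Bigr\},
 \qquad
 F(y)=\frac1y\quad\text{for }2\delta\le y<\min\{1,b\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:prob}
 \sum_{r<K}b_r\int_{b_r/2}^{b_r}\varphi_r(x)\,dx\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let \(f_0(y)=1/y\) for \(0<y<\min\{1,b\}\), and let \(f_0\) vanish elsewhere. Suppose that \(f_r\) is nonnegative, nonincreasing, at most \(f_0\), and zero for \(y\ge b_r\). Define
\[
 \varphi_r(y)=f_r\bigl(\max\{y,b_r-y\}\bigr)\quad(0<y<b_r),
 \qquad f_{r+1}=f_r-\varphi_r.
\]
Then \(f_{r+1}\) vanishes for \(y\ge b_{r+1}\). For \(y<b_{r+1}\) it equals \(f_r(y)-f_r(b_r-y)\), which is nonnegative and nonincreasing. The construction can therefore continue.

We have \(F=f_0-f_K\), and \(f_K\) vanishes for \(y\ge\delta b\). Also \(\varphi_r\le f_r(b_r/2)\le2/b_r\), so \(F\le2^{K+1}/b\le4/\delta\). This proves \eqref{eq:F}. By symmetry, the left side of \eqref{eq:prob} equals \(\int yF(y)\,dy\), which is at most \(1\).
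\end{proof}

\section{Opening the packing}\label{sec:open}

\textbf{Purpose of Step 4.} We prove Theorem~\ref{thm:boxes} by placing finitely many pieces so that Proposition~\ref{prop:cont} applies.

Fix \(\delta=2^{-K}\le1/M_0\). Let \(\gamma<\delta/4\) be sufficiently small in terms of \(\delta\), and put \(c=\gamma^2\). Write \(H=h_N\), and choose \(j_0\) with
\begin{equation}\label{eq:j0}
 \delta H/48<\sigma_{j_0}\le\delta H/32.
\end{equation}
During the construction we set aside some boxes as \emph{scrap}. They will all have width at most \(2H\), and their total length will be \(O_\delta(\gamma)\).

\subsection{Modules}

Call a box of \(\mathcal B\) \emph{narrow} if its width is less than \(H\). By \eqref{eq:hyp}, the narrow boxes have total area at most \(cH\). We leave them untouched for now.

Cut every other box lengthwise into strips with widths in \([H,2H)\). Strips of length less than \(H/\gamma\) become scrap. A box of width \(w\) gives at most \(w/H\) strips, so this scrap has total length at most \(c/\gamma=\gamma\).

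Cut the remaining strips crosswise into \emph{modules} with lengths in \([H/\gamma,2H/\gamma)\). Let module \(\mu\) have length \(\ell_\mu\) and width \(a_\mu H\), where \(1\le a_\mu<2\). Comparing areas gives, for large \(N\),
\begin{equation}\label{eq:area}
 1-3\gamma\le\sum_\mu\ell_\mu a_\mu\le1+\gamma.
\end{equation}
In particular, there are at most \(2\gamma/H\) modules.

The interval \([N^{-1/6},N^{-1/8}]\) contains at least a constant multiple of \(\log N\) powers of \(2/3\). Assign these to the modules in cyclic order, and call the assigned value \(\kappa_\mu\). The modules that share one value have total length \(o(1)\). This will spread the slits over many levels. Put
\[
 b_\mu=(1-\kappa_\mu)a_\mu.
\]

\subsection{Random orders for pieces}

Apply Lemma~\ref{lem:reflect} to each module with \(b=b_\mu\). We omit the subscript \(\mu\) when discussing a single module. Independently of the others, the module chooses a pair \((r,x)\), with
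\[
 0\le r<K,\qquad b_r/2<x<b_r-\gamma,
\]
according to the density \((1-2\gamma)b_r\varphi_r(x)\). By \eqref{eq:prob}, the total probability is less than one. With the remaining probability the module is \emph{idle}.

A module that is not idle is cut lengthwise into \(2^r\) equal strips. Each strip orders two rows, of \emph{sizes} \(x\) and \(b_r-x\). Both sizes lie in \((\gamma,1)\).

Put \(\tau=N^{-1/4}\). Let \emph{class} \(k\) consist of the pieces with heights in \(((k-1)\tau H,k\tau H]\). A row of size \(y\in((k+1)\tau,(k+2)\tau]\) orders
\[
 \left\lfloor\frac{\ell_\mu}{yH}\right\rfloor
\]
pieces from class \(k\). This number lies between \((1-\gamma)\ell_\mu/(yH)\) and \(\ell_\mu/(yH)\).

Only classes with \(\gamma/2\le k\tau\le1\) receive orders, and all their pieces have index at least \(N\). By \eqref{eq:count}, such a class contains
\begin{equation}\label{eq:nk}
 n_k=(1+o(1))\frac{\tau}{H(k\tau)^2}
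\end{equation}
pieces, so \(n_k\) has order \(N^{3/4}\).

\begin{lemma}[The orders can be met]\label{lem:orders}
For large \(N\), some outcome of the choices allows all orders to be met with distinct pieces so that:
\begin{enumerate}[label=(\roman*)]
\item no odd piece of height at most \(\delta H/32\) is used;
\item at most \(O_\delta(\gamma)/H\) of the pieces with heights in \((2\delta H,H]\) are unused.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(X_k\) be the total number of pieces ordered from class \(k\). For a fixed module, let \(\varphi_r^*\) be the restriction of \(\varphi_r\) to \((\gamma,b_r-\gamma)\), and put \(F^*=\sum_r\varphi_r^*\). By the symmetry of \(\varphi_r\), the expected number of its rows with size in \(dy\) is
\begin{equation}\label{eq:rows}
 (1-2\gamma)\sum_{r<K}2^rb_r\varphi_r^*(y)\,dy
 =(1-2\gamma)\,b\,F^*(y)\,dy.
\end{equation}
Use \(F^*(y)\le1/y\), and sum over the modules with \eqref{eq:area}. This gives
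\begin{equation}\label{eq:upper}
 \mathbb EX_k\le(1-\gamma)\frac{\tau}{H(k\tau)^2}.
\end{equation}
If \(k\tau\le\delta/16\), we use instead \(F^*\le4/\delta\le1/(4k\tau)\), and obtain
\begin{equation}\label{eq:upper2}
 \mathbb EX_k\le\frac14\cdot\frac{\tau}{H(k\tau)^2}.
\end{equation}

For a lower bound, note that \(F(y)=1/y\) on \([2\delta,1-N^{-1/8})\). In this range \(F-F^*\) is bounded by \(1/(2\delta)\) and supported on \(K\) intervals of length \(\gamma\). Rows of size greater than \(2\delta+3\tau\) order only from classes with \((k-1)\tau\ge2\delta\). Hence \eqref{eq:rows} and \eqref{eq:area} give, for large \(N\),
\begin{equation}\label{eq:lower}
 \sum_{(k-1)\tau\ge2\delta}\mathbb EX_k
 \ge\frac1H\left(\int_{2\delta}^1\frac{dy}{y^2}-O_\delta(\gamma)\right).
\end{equation}
By \eqref{eq:count}, the main term is the number of pieces with heights in \((2\delta H,H]\), up to \(O(1)\).

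Each \(X_k\) is a sum of at most \(N\) independent terms, bounded in terms of \(\delta\) and \(\gamma\). By Chebyshev's inequality, the probability that \(|X_k-\mathbb EX_k|>N^{2/3}\) is at most a constant multiple of \(N^{-1/3}\). There are at most \(N^{1/4}\) classes. For large \(N\), some outcome therefore has all deviations at most \(N^{2/3}\).

Each deviation is \(o(n_k)\), and their sum is \(o(N)\). By \eqref{eq:nk} and \eqref{eq:upper}, every class can meet its orders. By \eqref{eq:upper2}, the classes with \(k\tau\le\delta/16\) can meet them with pieces of even index alone, which gives (i). Statement (ii) follows from \eqref{eq:lower}.
\end{proof}

\subsection{Placing the rows}

Fix an outcome and a selection of pieces as in Lemma~\ref{lem:orders}. The pieces in a row of size \(y\) have heights in \([(y-3\tau)H,yH]\). Their lengths are at most \(k\tau H+2H^2<yH\), so the row fits along its strip. The unused length is at most
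\[
 yH+3\tau\ell_\mu/y\le H+6\tau H/\gamma^2\le2H.
\]
In each strip apply Lemma~\ref{lem:pair} with
\[
 u=xH,\qquad u'=(b_r-x)H,\qquad
 g=2^{-r}\kappa_\mu a_\mu H,\qquad \eta=3\tau H.
\]
The three numbers \(u,u',g\) add up to the width \(2^{-r}a_\mu H\) of the strip.

The end boxes have both sides at most \(2H\), and there are at most \(4\gamma/(\delta H)\) of them. They become scrap, of total length at most \(8\gamma/\delta\).

Since \(\tau=o(N^{-1/6})\), the slits of module \(\mu\) have thicknesses in \([\delta\kappa_\mu H,3\kappa_\mu H]\). As before, list a slit if its horizontal side is at least its thickness, and declare it loose otherwise. All slits have level greater than \(j_0\). Their number is at most a constant multiple of \(N\), so they contribute \(o(1)\) to \(\Phi\).

A given level receives listed slits only from modules whose \(\kappa_\mu\) takes one of \(O_\delta(1)\) values. Each module has at most \(1/\delta\) strips. Therefore
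\begin{equation}\label{eq:slits}
 \text{the listed slits of each level have total length }o(1).
\end{equation}

\subsection{The remaining large pieces and the reserve}

By Lemma~\ref{lem:orders}(i), the unplaced pieces have area at least \(\delta H/100\). The free boxes have the same total area. The narrow boxes and the scrap account for \(O_\delta(\gamma)H\) of it, and the slits for \(o(H)\). For small \(\gamma\), the idle modules thus have area at least \(\delta H/200\). Each has area less than \(4H^2/\gamma\), so there are at least
\[
 \frac{\delta\gamma}{800H}
\]
idle modules.

Divide the unplaced pieces of height greater than \(2\delta H\) into groups of \(\lfloor1/(2\gamma)\rfloor\) pieces, with at most one smaller group. By Lemma~\ref{lem:orders}(ii), there are \(O_\delta(\gamma^2)/H\) groups. For small \(\gamma\), this is less than the number of idle modules.

Lay each group along the bottom of its own idle module. This is possible because every piece has height at most \(H\) and length at most \(2H\). The boxes above these pieces, and the unused end of the module, become scrap. They have total length \(O(H/\gamma)\) per group, and \(O_\delta(\gamma)\) in all.

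The idle modules that remain form the reserve.

\subsection{Verification of the continuation hypotheses}

The narrow boxes of width at least \(\sigma_{j_0}\) have total length at most \(cH/\sigma_{j_0}\le48c/\delta\). Add them to the scrap. Slice all scrap below \(\sigma_{j_0}\), and declare the resulting boxes loose. By \eqref{eq:j0}, their total length is still \(O_\delta(\gamma)\).

List all other narrow boxes. Their widths add up to at most \(c\). Those of level \(i>j_0\) have total length at most
\[
 D(\sigma_{i-1})/\sigma_i\le3c/2.
\]

Let \(\mathcal A\) be the set of unplaced pieces. Their heights are at most \(2\delta H\le100\sigma_{j_0}\), and \(\mathcal A\) contains every odd piece of height at most \(\sigma_{j_0}\). The free boxes have the same total area as \(\mathcal A\).

The reserve boxes have width at least \(H\ge M_0\sigma_{j_0}\), which is (a). Condition (b) holds by construction. By \eqref{eq:slits}, the listed boxes of each level have total length at most \(3c/2+o(1)\). Finally,
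\[
 \Phi\le c+O_\delta(\gamma)+o(1).
\]
For small \(\gamma\) and large \(N\), these bounds give (c) and (d). Proposition~\ref{prop:cont} now places all of \(\mathcal A\). This proves Theorem~\ref{thm:boxes}.\qed

\section{Rectangular containers and multiple copies}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Any congruent copy of \(P_N\) has extent at least \(h_N\) in every direction. The stated condition is therefore necessary, even if arbitrary rotations are allowed.

Conversely, let the container have area \(T_N\) and width at least \(h_N\). Its width is at most \(\sqrt{T_N}\), which is at most \(c\) for large \(N\). Also \(D(x)=0\) for \(x\le h_N\). Theorem~\ref{thm:boxes} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Fix \(N\ge\max\{N_0,6/c\}\), and let \(k\ge N^3\). A unit square is a grid of \(n(n+1)\) cells congruent to \(R_n\). For each \(n<N\), place the \(k\) copies of \(R_n\) in \(\lceil k/(n(n+1))\rceil\) such grids. This uses at most \(k(1-1/N)+N\le k\) unit squares. The total area left free in the \(k\) squares is exactly \(k/N\).

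The empty cells have sides at least \(1/N\) and total area less than \(N\). Cut them into boxes with sides in \([1/N,2/N)\). There are at most \(N^3\) such boxes, each of area less than \(1/N\). Assign them to distinct members of a list of \(k\) families.

Cut the unused unit squares into strips \(1\times(1/N)\). Going along these strips in order, cut off successive portions that bring the area of each family to exactly \(1/N\). Each portion has length at most one, so it consists of at most two boxes, each with a side equal to \(1/N\).

Every family now has at most three boxes, and their widths add up to at most \(6/N\le c\). A box of width less than \(h_N\) can only come from a strip, and then its length is \(1/N\). Thus \(D(x)\le2x/N\le cx\) for \(x\le h_N\). By Theorem~\ref{thm:boxes}, each family is perfectly packed by one copy of \(\{R_n:n\ge N\}\).
\end{proof}

\section{\texorpdfstring{Selection of a single threshold \(N_0\)}{Selection of a single threshold N0}}\label{sec:threshold}

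The constants are fixed in the following order.
\begin{enumerate}
\item With \(\varepsilon=10^{-5}\), choose \(M_0\ge500\) so that the increases of \(\Phi\) in Section~\ref{sec:cont} add up to at most \(\varepsilon/2\).
\item Choose \(j_*\) so that \(M_0\le(3/2)^{j_*/10}\), and so that the inequalities of Section~\ref{sec:cont} that require small \(\sigma\) hold from level \(j_*\) on.
\item Choose a power of two \(\delta\le1/M_0\).
\item Choose \(\gamma\) so that there are enough idle modules and the scrap contributes at most \(\varepsilon/4\) to \(\Phi\). Require also that \(c=\gamma^2\le\varepsilon/8\).
\item Choose \(N_0\) so that \(j_0\ge j_*\), \(\sqrt{T_N}\le c\), and all the \(o(1)\) terms of Section~\ref{sec:open} are within their margins whenever \(N\ge N_0\).
\end{enumerate}
None of these choices depends on the family \(\mathcal B\). They are all effective, but we have not computed \(c\) or \(N_0\).

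Theorem~\ref{thm:boxes} gives a finite sufficient condition for each of the two Meir--Moser problems. It is enough to pack the required pieces of index less than some \(N\ge N_0\) so that the free space splits into boxes satisfying \eqref{eq:hyp}. We have not found such a packing. Our constant \(c\) is far too small to be useful for the computation of \cite{ZJ}, where the largest empty box holds only about \(36\%\) of the remaining area. Thus the strip problem is solved here for all but finitely many \(N\), and the original case \(N=1\) remains open.

\begin{thebibliography}{99}

\bibitem{MM} A. Meir and L. Moser, On packing of squares and cubes, \emph{J. Combin. Theory} \textbf{5} (1968), 126--134.

\bibitem{Pau} M. M. Paulhus, An algorithm for packing squares, \emph{J. Combin. Theory Ser. A} \textbf{82} (1998), 147--157.

\bibitem{ZJ} M. Zhu and A. Jo\'os, Packing \(1.35\cdot10^{11}\) rectangles into a unit square, arXiv:2211.10356 (2022).

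\bibitem{Cha} A. Chalcraft, Perfect square packings, \emph{J. Combin. Theory Ser. A} \textbf{92} (2000), 158--172.

\bibitem{Was} J. W\"astlund, Perfect packings of squares using the stack-pack strategy, \emph{Discrete Comput. Geom.} \textbf{29} (2003), 625--631.

\bibitem{JZ} J. Januszewski and \L. Zielonka, A note on perfect packing of squares and cubes, \emph{Acta Math. Hungar.} \textbf{163} (2021), 530--537.

\bibitem{Tao} T. Tao, Perfectly packing a square by squares of nearly harmonic sidelength, \emph{Discrete Comput. Geom.} \textbf{71} (2024), 1178--1189.

\bibitem{Son} K. Sono, Perfectly packing a square by squares of sidelength \(f(n)^{-t}\), arXiv:2205.15216 (2022).

\bibitem{McC} R. McClenagan, Perfectly packing a cube by cubes of nearly harmonic sidelength, arXiv:2204.06038 (2022).

\bibitem{KLS} A. D. Kislovskiy, E. Yu. Lerner and I. A. Senkevich, Slack-Pack algorithm for Meir--Moser packing problem, \emph{Lobachevskii J. Math.} \textbf{47} (2026), 2346--2363.

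\bibitem{Jia} Y. Jiang, Packing tails of reciprocal rectangles into squares of equal area, arXiv:2609.28791 (2026).

\bibitem{Kno} W. Kn\"odel, A bin packing algorithm with complexity \(O(n\log n)\) and performance 1 in the stochastic limit, in \emph{Mathematical Foundations of Computer Science 1981}, Lecture Notes in Comput. Sci. \textbf{118}, Springer, 1981, 369--378.

\bibitem{Lou} R. Loulou, Probabilistic behaviour of optimal bin-packing solutions, \emph{Oper. Res. Lett.} \textbf{3} (1984), 129--135.

\bibitem{CL} E. G. Coffman, Jr. and G. S. Lueker, \emph{Probabilistic Analysis of Packing and Partitioning Algorithms}, Wiley, 1991.

\end{thebibliography}

\end{document}
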